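\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\av}[1]{\langle #1\rangle}

\title{{\bf When Is the Balance Function a Clock?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trainor argued that the width of the balance function cannot time
hadronization. I determine what the entire function can time, in a
boost-invariant diffusion model with self-similar transverse expansion,
arbitrary charge-creation history and arbitrary diffusivity $D(\tau)$.
The complete rapidity projection is compatible with every interval between
hadronization and decoupling, even if $D(\tau)$ is known. Transverse
information removes this degeneracy: given the source radius, it fixes a
continuous creation history and $D(\tau)$ separately. I derive a closed-form
lower limit on the time at which charge creation ends. It holds in any
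rapidity acceptance and needs no value for the diffusivity, amplitude,
pedestal, temperature or formation width. It is optimal for the moments it
uses, and for continuing creation it converges to the true value with
increasing moment order. I also obtain upper limits on the time at which
creation begins, one of which allows arbitrary radial flow in an
inhomogeneous medium.
\end{abstract}

\section{Introduction}

The balance function was introduced to date the creation of charge in heavy
ion collisions \cite{bass}. Partners created late have little time to
separate, so a narrow peak in rapidity difference was expected to signal a
long-lived quark-gluon plasma (QGP). Trainor \cite{trainor} tested this idea
on an exponential peak above a constant background. He found that the rms
width in a finite acceptance is not monotonic in the correlation length and
responds mainly to the amplitude. He concluded that the width fixes neither
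the hadronic interval nor the existence or duration of a QGP.

That conclusion concerns one statistic of one projection. Later analyses use
the full shape and the azimuthal dependence, which they compare with
calculations for an assumed evolution. The inverse question is the subject of
this paper: which times follow from the data when neither the creation history
nor the diffusivity is assumed?

The answer rests on a simple fact. In a time $d\tau$, diffusion adds a variance
proportional to $D\,d\tau/\tau^2$ in space-time rapidity, and a variance
proportional to $D\,d\tau/R^2$ in transverse position scaled by the source
radius $R$. The ratio $(\tau/R)^2$ does not contain $D$. I show that this ratio
can be recovered although pairs of all ages are superposed in the data.

I begin with earlier work and define the model. I then extend Trainor's
negative result to every statistic of the rapidity projection
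(Result~\ref{r1}) and show that transverse information restores the clock
(Results~\ref{r2} and \ref{r3}). Finally I derive time limits that need no
inversion (Results~\ref{r4}--\ref{r7}). All results are analytic. I make no
comparison with data or simulation.

\section{Physics of the Clock Argument}

\subsection{Earlier work}

Jeon and Pratt \cite{jeon} showed that boost invariance allows the triangular
acceptance factor to be divided out. A transport study \cite{du} supported
Trainor's conclusion, finding no dependence of the width on hadronization time
at fixed multiplicity. Pratt \cite{waves} described charge creation in two
waves, whose parameters were later fitted to data \cite{pmr}.

Ling, Springer and Stephanov \cite{lss} solved stochastic diffusion in Bjorken
flow. Their correlator is a superposition of Gaussians weighted by the change
of $\chi T/s$, the charge susceptibility per entropy. It contains both the
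longitudinal and the transverse diffusion integral. Equation~(\ref{rep}) below
adapts their solution to an expanding transverse profile.

The closest work is that of Pratt and Plumberg. They noted that rapidity widths
are much more sensitive than azimuthal widths to the creation time \cite{pp1}.
They also proposed a ratio of azimuthal harmonics, away from small rapidity
separation, as a measure of $D$ \cite{pp2}. The idea of comparing harmonics is
theirs. They calibrate it by simulation, with the creation history taken from
hydrodynamics and lattice susceptibilities. A recent $(3+1)$-dimensional study
extracts $D$ from net-charge fluctuations in a similar way \cite{recent}.
Balance functions differential in both rapidity and azimuth have been measured
\cite{alice}.

\subsection{Unresolved issues}

These simulations are more realistic than the model used here. To my knowledge,
however, they leave three matters unsettled.

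\begin{itemize}
\item Uniqueness: A successful fit does not exclude a different history
combined with a different $D(\tau)$.
\item Calibration: A width becomes a time only after $D$, the thermal smearing
and the separation at formation are supplied. The last two are among the
objections in \cite{trainor}.
\item Acceptance: Dividing out the triangle leaves the constant background, or
pedestal, and does not restore the unobserved tails.
\end{itemize}

\section{Definitions}

\subsection{Observables}

Let $y$ be the rapidity difference and $Y$ the length of the acceptance. For a
balance function $B(y)$ define $b_0(y)=B(y)/(1-|y|/Y)$. Define $b_1(y)$ in the
same way, but with each pair weighted by ${\bf p}_{t1}\cdot{\bf p}_{t2}$. This
is a momentum-weighted first azimuthal harmonic. I assume charge symmetry, so
that only balancing partners survive the like-sign subtraction. To include the
background of \cite{trainor} I add an unknown pedestal $c_n$ to each $b_n$.

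\subsection{Transport and creation}

A charge has space-time rapidity $\eta$ and comoving transverse position
${\bf q}={\bf x}_t/R(\tau)$. The medium has an axially symmetric profile
$w({\bf q})$, a smooth positive probability density on the plane or on a disc
with reflecting edge. I normalize $\av{q_x^2}_w=1$, so that $R$ is the rms
radius along one axis. Until the decoupling time $\tau_f$, charges diffuse
independently with generator
\begin{equation}\label{gen}
D(\tau)\left[\frac{1}{\tau^2}\,\partial_\eta^2+\frac{1}{R(\tau)^2}\,L\right],
\qquad L=w^{-1}\nabla_q\cdot w\nabla_q .
\end{equation}
Transverse motion during transport is thus nonrelativistic. I assume that $-L$
has discrete eigenvalues $0=\lambda_0<\lambda_1\le\dots$ in $L^2(w)$. The
functions $D>0$ and $R\ge R_0>0$ are continuous, and the {\em scaled time}
\begin{equation}
\theta(\tau)=\tau/R(\tau)
\end{equation}
is strictly increasing. An example is $R^2=R_0^2+\beta^2\tau^2$.

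Pairs are created uniformly in $\eta$ with transverse profile $w$. Their
creation times follow a finite nonzero measure $\mu$ on $(0,\tau_f]$, the
{\em history}, whose support begins at $\tau_i\ge0$ and ends at $\tau_e$. In
\cite{lss}, $\mu$ consists of an initial burst and a term proportional to
$d(\chi T/s)$. Negative parts, which describe annihilation, are allowed until
Sec.~\ref{limits}. Partners start at the same $\bf q$, with a Gaussian
separation in $\eta$ of unknown constant variance.

\subsection{Emission}

Let $g_v$ be the centered normal density of variance $v$. I consider two
emission laws.

\begin{itemize}
\item Separable emission: The hadron rapidity is $\eta$ plus an offset
independent of $\bf q$ and ${\bf p}_t$. The mean of ${\bf p}_t$ is a nonzero
multiple of $\bf q$, and the efficiency is constant. The difference of two
offsets has density $K*g_{v_{th}}$ with $v_{th}$ unknown. The known factor $K$
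is either $\delta$ or an even density whose Fourier transform decays
exponentially. Maxwellian emission with linear transverse flow has $K=\delta$.

\item Relativistic thermal emission: A hadron of mass $m>0$ has a Boltzmann
distribution of temperature $T$ in the rest frame of the fluid. The fluid
four-velocity $V$ has longitudinal rapidity $\eta$, and its transverse part is
a smooth one-to-one function of $\bf q$. The distribution of ${\bf V}_t$
induced by $w$ has bounded density.
\end{itemize}

\section{The Creation History and the Balance Function}

\subsection{Relating the two}

Take separable emission and a pair created at $\tau$. Define
\begin{equation}\label{uv}
v(\tau)=v_s+4\int_\tau^{\tau_f}\frac{D\,d\tau'}{\tau'^2},\qquad
u(\tau)=4\int_\tau^{\tau_f}\frac{D\,d\tau'}{R^2},\qquad
\frac{du}{dv}=\theta^2 ,
\end{equation}
where $v_s$ is $v_{th}$ plus the formation variance. By Eq.~(\ref{gen}) the
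rapidity difference has density $K*g_v$ and is independent of the transverse
motion. Each partner propagates transversely with $e^{uL/4}$ from a common
point distributed as $w$. Since $L$ is self-adjoint,
\begin{equation}\label{h}
h(u)\equiv\av{q_{x1}q_{x2}}=\av{q_x\,e^{uL/2}q_x}_w
=\sum_{l\ge1}F_l^2\,e^{-\lambda_l u/2},
\end{equation}
where the $F_l$ are the eigenfunction coefficients of $q_x$. They satisfy
$\sum F_l^2=1$ and $\sum\lambda_lF_l^2=\av{|\nabla q_x|^2}_w=1$.

Let $\nu$ be the image of $\mu$ under the decreasing map $\tau\mapsto v$, taken
to be carried by $v>0$. Put $U(v)=-\ln h(u)$. Summing over pairs gives
\begin{equation}\label{rep}
b_n(y)=c_n+\int (K*g_v)(y)\,d\nu_n(v),\qquad
d\nu_n=a_n\,e^{-nU(v)}\,d\nu,\qquad n=0,1.
\end{equation}
The unknown constants $a_n>0$ contain the efficiency and the flow strength.

The slope of $U$ is
\begin{equation}\label{slope}
2U'(v)=\bar\lambda(u)\,\theta^2,\qquad
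\bar\lambda\equiv-2h'/h,\qquad \lambda_1\le\bar\lambda(u)\le\bar\lambda(0)=1 .
\end{equation}
The inequalities hold because $\bar\lambda$ is a weighted mean of the
$\lambda_l$, and its derivative is $-1/2$ times their variance. Both
$\bar\lambda$ and $\theta$ are nonincreasing in $v$. Hence $U$ is strictly
increasing and concave. For a Gaussian profile $Lq_x=-q_x$, so
$\bar\lambda\equiv1$. For a uniform disc, which has radius 2 in these units,
$\lambda_1=(1.841/2)^2\approx0.85$.

The correlation model of \cite{trainor} is a special case of Eq.~(\ref{rep})
with $K=\delta$, because
\begin{equation}\label{expo}
e^{-|y|/\xi}=\frac1\xi\int_0^\infty g_v(y)\,e^{-v/2\xi^2}\,dv .
\end{equation}

\subsection{Content of the rapidity projection}\label{proj}

Identifiability of scale mixtures is classical \cite{teicher}. Here it is
needed with a finite window, a kernel and a pedestal. Suppose that
\[
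c+\int K*g_v\,d\sigma(v)
\]
vanishes on an open interval, for a finite signed measure $\sigma$. The integral
has Fourier transform $\tilde K(k)\int e^{-k^2v/2}d\sigma$. If $\tilde K$ decays
exponentially, the integral is analytic in a strip around the real $y$ axis. If
$K=\delta$, it is a Laplace transform in $y^2/2$ and is analytic for $y\ne0$. In
both cases it is even and tends to zero at large $|y|$.

The whole expression therefore vanishes for all $y\neq0$, and $c=0$. Since
$\tilde K\ne0$ near $k=0$, the Laplace transform of $\sigma$ vanishes on an
interval, so $\sigma=0$. Thus {\em $b_n$ on any open interval determines $c_n$
and $\nu_n$}.

The measure $\nu_0$ does not determine a time. Fix a function $D(\tau)$ for
which
\[
G(\tau)=4\int_\tau^\infty D\,d\tau'/\tau'^2
\]
is finite and diverges as $\tau\to0$. Constant $D$ and $D\propto\tau^{1/3}$
both qualify. For any $C>-G(\tau_f)$, move every event of the history,
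including decoupling, to
\begin{equation}
\tilde\tau=G^{-1}\big(G(\tau)+C\big).
\end{equation}
This preserves $v=v_s+G(\tau)-G(\tau_f)$, and hence $b_0$. Let $\tau_h<\tau_f$
mark hadronization. As $C\to\infty$, both $\tilde\tau_h$ and $\tilde\tau_f$
tend to zero. As $C\to-G(\tau_f)$, $\tilde\tau_f$ diverges while $\tilde\tau_h$
stays finite. By continuity their difference takes every positive value.

Alternatively, keep $\tau_f$ fixed and let $\tilde\tau(\tau)$ be any increasing
diffeomorphism of $(0,\tau_f]$. The diffusivity
$\tilde D(\tilde\tau)=D(\tau)(\tilde\tau/\tau)^2\,d\tau/d\tilde\tau$ again
preserves $v$.

\begin{result}\label{r1}
For separable emission, the rapidity balance function in any acceptance
determines $c_0$ and $\nu_0$ and nothing more. With $D(\tau)$ known and as
above, it is exactly reproduced by histories with any value of $\tau_f-\tau_h$
in $(0,\infty)$. With $\tau_f$ known and $D$ unknown, it is exactly reproduced
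with any $\tau_h$ in $(0,\tau_f)$.
\end{result}

The failure found in \cite{trainor} therefore cannot be cured by another
definition of the width, a larger acceptance or more events.

\subsection{Content of the first harmonic}

Now use $b_1$ as well. By Sec.~\ref{proj}, the two functions determine
$d\nu_1/d\nu_0=(a_1/a_0)e^{-U}$ almost everywhere with respect to $|\nu|$. By
continuity they determine it on the whole support of $\nu$. Call the history
{\em gapless} if its support is an interval of positive length. Bursts may be
superposed on it. For such a history the ratio can be differentiated, and with
a Gaussian profile Eq.~(\ref{slope}) gives
\begin{equation}\label{clock}
\left(\frac{\tau}{R(\tau)}\right)^2=-2\,\frac{d}{dv}\ln\frac{d\nu_1}{d\nu_0}.
\end{equation}
The right side is fixed by the data. The amplitudes have dropped out, and $v_s$
only shifts the $v$ axis.

Since $\theta$ is strictly increasing, knowledge of $R(\tau)$ turns
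Eq.~(\ref{clock}) into the function $\tau(v)$. The history is then the image of
$\nu_0$ under this function, up to normalization, and
\begin{equation}
D(\tau)=-\frac{\tau^2}{4}\,\frac{dv}{d\tau}.
\end{equation}

\begin{result}\label{r2}
For separable emission, a Gaussian profile and a gapless history, $b_0$ and
$b_1$ on any open interval determine the distribution of created charge in
$\tau/R$. Given $R(\tau)$, they determine $\tau_i$, $\tau_e$, the history up to
normalization, and $D(\tau)$ between $\tau_i$ and $\tau_e$. The values of
$a_n$, $c_n$, $v_s$ and $\tau_f$ are not needed.
\end{result}

If $\chi T/s$ keeps changing until decoupling, then $\tau_e=\tau_f$. If
hadronization is marked by a surge in $\mu$, as proposed in \cite{bass}, both
$\tau_h$ and $\tau_f-\tau_h$ are then determined. For other profiles
Eq.~(\ref{slope}) gives $2U'\le\theta^2\le2U'/\lambda_1$, which fixes $\theta$
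within 9\% for a disc. Some external length is unavoidable, since multiplying
$\tau$, $R$ and $D$ by a common factor changes neither $u$ nor $v$.

\subsection{Relativistic emission}

For light hadrons the thermal rapidity offset is correlated with ${\bf p}_t$,
so emission is not separable. Uniqueness survives if the momentum dependence is
retained.

Both $\hat p=p/m$ and $V$ lie on the unit hyperboloid $H^3$, whose invariant
volume element is $d^2V_t\,d\eta$. The emission density on $H^3$ is
$E(\hat p\cdot V)$ with $E(z)\propto z\,e^{-mz/T}$. Let $\Phi$ be the signed
measure of partner fluid velocities at decoupling. The charge-dependent pair
spectrum is
\begin{equation}\label{gamma}
\Gamma(\hat p_1,\hat p_2)=
\int E(\hat p_1\cdot V_1)\,E(\hat p_2\cdot V_2)\,d\Phi
+c\,\rho(\hat p_1)\rho(\hat p_2).
\end{equation}
The last term is the pedestal, with $\rho$ the single-particle spectrum.
Transport preserves $w$, so both marginals of $|\Phi|$ are bounded by a
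constant times the invariant volume. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{form}
\Big|\int f_1(V_1)f_2(V_2)\,d\Phi\Big|\le {\rm const}\,\|f_1\|_2\,\|f_2\|_2 .
\end{equation}

Suppose two models with the same $w$, $T$ and flow give the same $\Gamma$ on an
open set. Let $\Phi$ and $c$ now denote their differences. For $\hat p$ in a
small complex neighborhood of a real point,
$|E(\hat p\cdot V)|\le{\rm const}\,V^0e^{-\epsilon V^0}$ with $\epsilon>0$. This
majorant is bounded and integrable. Hence Eq.~(\ref{gamma}) is real analytic
and vanishes on all of $H^3\times H^3$. Boosting $\hat p_2$ to infinite
rapidity removes the integral by dominated convergence and leaves $\rho$
unchanged, so $c=0$.

Let ${\cal E}$ be the bounded self-adjoint operator on $L^2(H^3)$ with kernel
$E$. The Fourier transform on $H^3$ is unitary, with Plancherel measure
proportional to $\omega^2d\omega$, and it turns radial convolution into
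multiplication \cite{helgason}. The multiplier of ${\cal E}$ is
\[
\frac{4\pi}{\omega}\int_0^\infty E(\cosh s)\,\sin(\omega s)\,\sinh s\,ds .
\]
It is entire and positive at $\omega=0$, so its zeros are isolated. Thus
${\cal E}$ is injective and, being self-adjoint, has dense range. Integrating
$\Gamma=0$ against test functions shows that the bounded form (\ref{form})
vanishes on that range. Therefore $\Phi=0$.

The data thus determine $\Phi$, and with it the joint distribution of
$(\eta_1-\eta_2,{\bf q}_1,{\bf q}_2)$. Integrate this distribution against
$\psi({\bf q}_1)\psi({\bf q}_2)$, first with $\psi=1$ and then with a
normalized eigenfunction for $\lambda_1$. As in Eq.~(\ref{h}), the results are
proportional to $\int g_v\,d\nu$ and $\int e^{-\lambda_1u/2}g_v\,d\nu$, where
now $v_{th}=0$. Their Fourier transforms are Laplace transforms of the two
measures and so determine them. This gives $u(v)$, and $\theta^2=du/dv$.

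\begin{result}\label{r3}
For relativistic thermal emission with any known profile, temperature and final
flow, and a gapless history, the conclusions of Result~\ref{r2} follow from
$\Gamma$ on any open set of momenta.
\end{result}

\section{Systematics of Time Limits}\label{limits}

Results~\ref{r2} and \ref{r3} use analytic continuation and Laplace inversion,
which amplify noise. I now derive limits that need only a few weighted pair
sums. Until Sec.~\ref{general} I assume separable emission with $K=\delta$, and
a positive history that is not concentrated at a single time. Gaps are allowed
and the profile is arbitrary.

\subsection{Window moments}

Choose a smooth function $f(t)\ge0$, not identically zero, with compact support
in $(0,Y^2/2)$. For $j\ge1$ define
\begin{equation}\label{M}
M_{n,j}=\int_0^Y f^{(j)}(y^2/2)\,b_n(y)\,y\,dy .
\end{equation}
This is a sum over accepted pairs with a bounded weight. The pedestal
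integrates to zero. Integrating by parts $j$ times in $t=y^2/2$ gives
\begin{equation}
M_{n,j}=\int v^{-j}\,W(v)\,d\nu_n(v),\qquad
W(v)=\frac{1}{\sqrt{2\pi v}}\int f(t)\,e^{-t/v}\,dt>0 .
\end{equation}

Fix $j\ge3$ and let $P_n$ be the probability measure proportional to
$v^{-j}W\,d\nu_n$. Its moments up to order $j-1$ are observable:
\begin{equation}
\av{v^l}_n=M_{n,j-l}/M_{n,j}.
\end{equation}
They depend on neither $a_n$ nor $c_n$. Let $\bar v_n$ and $\sigma_n^2>0$ be
the mean and variance of $P_n$, and define
\begin{equation}\label{defs}
\Delta=\bar v_0-\bar v_1,\qquad S=\sigma_0^2+\sigma_1^2+\Delta^2,\qquad
\cosh\zeta=\frac{S}{2\sigma_0\sigma_1}.
\end{equation}

These moments already repair the defect found in \cite{trainor}. For the model
(\ref{expo}), differentiation under the integral gives
$d\bar v_0/d\xi=\sigma_0^2/\xi^3>0$. Unlike the rms width, $\bar v_0$ increases
strictly with the correlation length, for every amplitude, pedestal and
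acceptance.

\subsection{Lower limit on the end of charge creation}

Let $\ell=dP_1/dP_0\propto e^{-U}$ and $v_e=v(\tau_e)$. By concavity the largest
slope of $U$ on $v\ge v_e$ is $\kappa=U'(v_e)$. Thus $\ell$ decreases strictly,
while $\kappa v-U$ is nondecreasing. Oppositely monotone functions have
nonpositive covariance, so $\Delta=-{\rm Cov}_0(v,\ell)>0$. For the same reason
\begin{equation}\label{upper}
J\equiv\av{(\ell-1)\ln\ell}_0=\av{U}_0-\av{U}_1
=\kappa\Delta+{\rm Cov}_0(\kappa v-U,\ell)\le\kappa\Delta .
\end{equation}

The quantity $J$ is the symmetrized relative entropy of $P_0$ and $P_1$. Its
minimum at given means and variances follows from Theorem~2 of Nishiyama and
Sason \cite{ns}. I give a short version of their argument. The mixture
$P_\alpha=(1-\alpha)P_0+\alpha P_1$ has mean $\bar v_\alpha$ and variance
\[
\sigma_\alpha^2=(1-\alpha)\sigma_0^2+\alpha\sigma_1^2+\alpha(1-\alpha)\Delta^2 .
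\]
Applying Cauchy--Schwarz to $\Delta=\av{(v-\bar v_\alpha)(1-\ell)}_0$ gives
\begin{equation}\label{cs}
\frac{\Delta^2}{\sigma_\alpha^2}\le
\left\langle\frac{(\ell-1)^2}{1-\alpha+\alpha\ell}\right\rangle_0 .
\end{equation}
The right side integrates to $J$ over $0\le\alpha\le1$. With $\alpha=x/(1+x)$,
\begin{equation}\label{lower}
J\ge\Delta^2\int_0^\infty\frac{dx}{\sigma_0^2+Sx+\sigma_1^2x^2}
=\frac{\Delta^2}{\sigma_0\sigma_1}\,\frac{\zeta}{\sinh\zeta}.
\end{equation}
Combine Eqs.~(\ref{upper}) and (\ref{lower}) with $2\kappa\le\theta(\tau_e)^2$
from Eq.~(\ref{slope}).

\begin{result}\label{r4}
For every $D(\tau)$, profile, acceptance, $f$ and $j\ge3$,
\begin{equation}\label{main}
\left(\frac{\tau_e}{R(\tau_e)}\right)^2\ \ge\ \Theta^2\equiv
\frac{2\Delta}{\sigma_0\sigma_1}\,\frac{\zeta}{\sinh\zeta}
=\frac{4\Delta}{S}\,\zeta\coth\zeta\ \ge\ \frac{4\Delta}{S}>0 .
\end{equation}
In particular, $\tau_e\ge R_0\Theta$.
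\end{result}

The only external number in the last inequality is the initial radius $R_0$,
which is set by nuclear geometry. The derivation needs only that $U$ is
increasing with $2U'\le\theta(\tau_e)^2$. This gives two extensions.

First, the formation variance may be any smooth nonincreasing function of
$\tau$, as it is for a fixed formation length. This only lowers $du/dv$ below
$\theta^2$. The limit therefore survives the objection to point-like creation
in \cite{trainor}.

Second, in full acceptance the weight $v^{-j}W$ can be replaced by 1, and $K$
may be unknown. If fourth moments exist, the normalized distribution $b_n-c_n$
has cumulants
\[
C_{2,n}=\bar v_n+K_2,\qquad C_{4,n}=3\sigma_n^2+K_4 ,
\]
where $K_2$ and $K_4$ are the cumulants of $K$. For any $K$ with $K_4\ge0$,
\begin{equation}
\tau_e^2\ \ge\
\frac{4R_0^2\,(C_{2,0}-C_{2,1})}{(C_{2,0}-C_{2,1})^2+(C_{4,0}+C_{4,1})/3}.
\end{equation}
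The timing information lies in a difference of two squared widths, measured
against the fourth cumulants.

\subsection{Optimality}

Assume $v_s>0$ from here on. Since $\bar v_0\ne\bar v_1$, there is a monic
quadratic $Q$ with $\av{Q}_0=\av{Q}_1=0$. Because
$\av{Q}_n=\sigma_n^2+Q(\bar v_n)$, it has real roots $v_-<v_+$, and
\[
\sigma_n^2=(\bar v_n-v_-)(v_+-\bar v_n).
\]
The distribution $P_n^*$ on $\{v_-,v_+\}$ with mean $\bar v_n$ therefore has
variance $\sigma_n^2$.

The lower root satisfies $v_-\ge v_e>0$. Otherwise $v-v_-$ would be positive on
the support, and $\av{Q}_0=0$ would place $v_+$ in its convex hull. The function
$Q(v)[\ell(v)-\ell(v_+)]$ would then be negative on the support except at
$v_+$. Its $P_0$ mean is zero, which would force $\sigma_0=0$.

On two points every function is affine, so Eqs.~(\ref{cs}) and (\ref{lower})
are equalities for $P_0^*$ and $P_1^*$. For this pair $J/\Delta$ is the chord
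slope of $-\ln(dP_1^*/dP_0^*)$. That slope is therefore $\Theta^2/2$.

Now consider two bursts at $\tau_1<\tau_2$, with a Gaussian profile and constant
$D$. Twice the chord slope of $U$ is
\begin{equation}\label{chord}
\int_{\tau_1}^{\tau_2}\frac{d\tau}{R^2}\Big/
\int_{\tau_1}^{\tau_2}\frac{d\tau}{\tau^2}.
\end{equation}
This tends to $0$ as $\tau_1\to0$ and to $\theta(\tau_2)^2$ as
$\tau_1\to\tau_2$. If $\theta(\tau_2)>\Theta$, some $\tau_1$ makes it equal to
$\Theta^2$. Choose $\tau_f=\tau_2$, $v_s=v_-$ and
$4D(1/\tau_1-1/\tau_2)=v_+-v_-$, and choose the burst strengths to give
$P_0^*$. The equality of slopes then gives $P_1^*$.

\begin{result}\label{r5}
Every end time with $\theta(\tau_e)>\Theta$ is realized by a two-burst model
with the same $R(\tau)$ and the same $\bar v_0,\sigma_0,\bar v_1,\sigma_1$.
These four numbers imply no better lower limit than Eq.~(\ref{main}), and no
upper limit on $\tau_e$.
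\end{result}

For two bursts with a Gaussian profile and constant $D$ and $R$,
Eq.~(\ref{chord}) gives $R\Theta=\sqrt{\tau_1\tau_2}$, whatever the diffusivity
and the burst strengths. To see the size of the effect, take equal bursts at 1
and 8~fm/$c$, with $R=3$~fm and $D=0.3$~fm. The bursts differ by $1.05$ in $v$
and by $7/15$ in $U$. The squared widths in full acceptance then differ by
$0.525\tanh(7/30)\approx0.12$, and the limit is $\tau_e\ge2.8$~fm/$c$.

\subsection{Convergence, and an upper limit on the onset}

Draw $v$ from $P_0$ and $v'$ independently from $P_1$. Then
$\av{v-v'}=\Delta$ and $\av{(v-v')^2}=S$. Symmetrizing in $v$ and $v'$ shows
that
\[
d\Pi=\frac{(v-v')^2\,[\ell(v)+\ell(v')]}{2S}\,dP_0(v)\,dP_0(v')
\]
is a probability measure, and that
\begin{equation}\label{tanh}
\frac{\Delta}{S}=
\left\langle\frac{\tanh\frac12[U(v)-U(v')]}{v-v'}\right\rangle_\Pi .
\end{equation}

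At fixed $f$, the dependence on the order is
$d\Pi_j\propto(vv')^{3-j}d\Pi_3$. Suppose $\tau_e$ is not an isolated point of
the support of $\mu$. For every $\epsilon>0$ the set $vv'\le v_e^2+\epsilon/2$
then has positive $\Pi_3$ measure, so
\[
\Pi_j\big(vv'\ge v_e^2+\epsilon\big)\le{\rm const}
\left(\frac{v_e^2+\epsilon/2}{v_e^2+\epsilon}\right)^{j-3}\longrightarrow0 .
\]
Since $v,v'\ge v_e$, the measure $\Pi_j$ concentrates at $(v_e,v_e)$. The
integrand in Eq.~(\ref{tanh}) is bounded and tends to $\kappa/2$ there. The
inequalities $4\Delta/S\le\Theta^2\le2\kappa$ then force
$\Theta^2\to2\kappa=\bar\lambda(u(\tau_e))\,\theta(\tau_e)^2$.

Equation~(\ref{tanh}) also limits the onset. Throughout the history
$U'\ge\kappa_i\equiv\lambda_1\theta(\tau_i)^2/2$. The integrand is therefore at
least $\tanh(\kappa_i\sqrt z/2)/\sqrt z$, where $z=(v-v')^2$. This function is
convex in $z$, because
\[
\frac{\tanh x}{x}=\sum_{l\ge0}\frac{2}{x^2+\pi^2(l+\frac12)^2}.
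\]
Put $d^2=\av{z}_\Pi=\av{(v-v')^4}/S$, which is observable for $j\ge5$. Jensen's
inequality gives $\Delta/S\ge\tanh(\kappa_id/2)/d$.

\begin{result}\label{r6}
Let $\tau_e$ be a non-isolated point of the history, and let either the profile
be Gaussian or $\tau_e=\tau_f$. Then in any acceptance the lower limits
$\Theta$ converge to $\tau_e/R(\tau_e)$ as $j\to\infty$. Without these
conditions, whenever $j\ge5$ and $\Delta\,d<S$,
\begin{equation}
\left(\frac{\tau_i}{R(\tau_i)}\right)^2\le
\frac{4}{\lambda_1d}\,{\rm artanh}\,\frac{\Delta\,d}{S}.
\end{equation}
\end{result}

The two limits may use different $f$ and $j$. If the upper limit on $\tau_i$
falls below the lower limit on $\tau_e$, their difference is a minimum duration
of charge creation.

\subsection{Inhomogeneous media}\label{general}

An onset limit survives without self-similarity or separable emission. Keep
boost invariance, axial symmetry and reflection symmetry in $\eta$ and in the
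azimuth $\phi$. Let $D$, the radial flow and a positive creation rate depend
arbitrarily on $\tau$ and the radius $r$. The decoupling surface is also
arbitrary.

The $\eta$ and $\phi$ directions are orthogonal to the flow, with line elements
$\tau\,d\eta$ and $r\,d\phi$. I take isotropic diffusion in the fluid rest frame
to mean the following. Given the paths of both partners in the $(\tau,r)$
plane, their separations in $\eta$ and $\phi$ are independent centered
Gaussians with variances
\begin{equation}
v_\eta=v_{form}+\sum_{1,2}\int\frac{2D\,dt^*}{\tau^2},\qquad
v_\phi=\sum_{1,2}\int\frac{2D\,dt^*}{r^2},
\end{equation}
where $t^*$ is the rest-frame time. Suppose that $v_{form}\le v_0$, and that
$\tau\ge\tau_i$ and $r\le R_{max}$ along every path. Then
\begin{equation}\label{path}
v_\phi\ge(\tau_i/R_{max})^2\,(v_\eta-v_{form}).
\end{equation}

Let $e_n(s|x)$ be the probability density for a charge that decouples at
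$x=(\tau,r)$ to give a hadron with rapidity offset $s$, weighted by the cosine
of $n$ times its azimuthal offset. It may include $p_t$ cuts, and it is even in
$s$. Let $\beta_n(y)$ be the $n$th azimuthal harmonic of the partner
distribution, normalized per created pair and with the triangle divided out.
For independent emission,
\[
\beta_n=\Big\langle e^{-n^2v_\phi/2}\;
e_n(\cdot|x_1)*e_n(\cdot|x_2)*g_{v_\eta}\Big\rangle .
\]
Define $A_n(k|x)=\int\cosh(ks)\,|e_n(s|x)|\,ds$. Exponential moments multiply
under convolution, so
\[
\int\cosh(ky)\,|\beta_n(y)|\,dy\le
\Big\langle e^{(k^2v_\eta-n^2v_\phi)/2}\,A_n(k|x_1)\,A_n(k|x_2)\Big\rangle .
\]
For $0\le k\le n\tau_i/R_{max}$, Eq.~(\ref{path}) bounds the exponential by
$e^{k^2v_0/2}$. The two partners have the same marginal distribution, so
Cauchy--Schwarz bounds the remaining average by $\av{A_n^2}$.

\begin{result}\label{r7}
For any such medium, any $n\ge1$ and any $k>0$,
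\begin{equation}
\int_{-Y}^{Y}\cosh(ky)\,|\beta_n(y)|\,dy>e^{k^2v_0/2}\,\av{A_n(k|x)^2}
\quad\Longrightarrow\quad \tau_i<\frac{k}{n}\,R_{max}.
\end{equation}
\end{result}

The threshold involves only $v_0$ and the single-particle emission source. It
can be exceeded. For example, let $e_n\ge0$ be independent of $x$ with finite
exponential moments, and let $v_0=0$ and $Y=\infty$. The ratio of the integral
to the threshold is then $\av{e^{(k^2v_\eta-n^2v_\phi)/2}}$, which exceeds one
at large $k$ whenever there is any diffusion.

\section{Conclusions}

In the diffusion model with separable emission, the rapidity balance function
measures the distribution of created charge over accumulated variance.
Trainor's conclusion therefore holds for every statistic of that projection,
even with a perfect detector and a known diffusivity.

It does not hold once transverse information is kept. Two directions of
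diffusion share one coefficient but have different geometry, and their ratio
measures $\tau/R$. This separates the creation history from $D(\tau)$. It also
yields the optimal limit (\ref{main}), which is built from six weighted pair
sums inside the acceptance.

The scope of these statements is set by their assumptions. All assume boost
invariance and diffusive transport, and they omit neutral-resonance decays,
quantum statistics and Coulomb interactions. Results~\ref{r1}--\ref{r6} assume
a self-similar medium. Results~\ref{r4}--\ref{r6} also need a positive creation
rate and separable emission, which is a poor approximation for pions. I have
not estimated the statistics required for the moments (\ref{M}), whose weights
oscillate more strongly as $j$ grows. Finally, the clock dates the creation of
charge. Identifying the medium at that time as a QGP requires separate
information, such as its energy density.

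\begin{thebibliography}{99}

\bibitem{bass} S.~A.~Bass, P.~Danielewicz and S.~Pratt,
Phys.\ Rev.\ Lett.\ {\bf 85}, 2689 (2000).

\bibitem{trainor} T.~A.~Trainor, ``What does the balance function measure?'',
hep-ph/0301122.

\bibitem{jeon} S.~Jeon and S.~Pratt, Phys.\ Rev.\ C {\bf 65}, 044902 (2002),
hep-ph/0110043.

\bibitem{du} J.~Du, N.~Li and L.~Liu, Phys.\ Rev.\ C {\bf 75}, 021903 (2007),
nucl-th/0606062.

\bibitem{waves} S.~Pratt, Phys.\ Rev.\ C {\bf 85}, 014904 (2012),
arXiv:1109.3647.

\bibitem{pmr} S.~Pratt, W.~P.~McCormack and C.~Ratti,
Phys.\ Rev.\ C {\bf 92}, 064905 (2015), arXiv:1508.07031.

\bibitem{lss} B.~Ling, T.~Springer and M.~Stephanov,
Phys.\ Rev.\ C {\bf 89}, 064901 (2014), arXiv:1310.6036.

\bibitem{pp1} S.~Pratt and C.~Plumberg, Phys.\ Rev.\ C {\bf 102}, 044909
(2020), arXiv:1904.11459.

\bibitem{pp2} S.~Pratt and C.~Plumberg, Phys.\ Rev.\ C {\bf 104}, 014906
(2021), arXiv:2104.00628.

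\bibitem{recent} ``Two-wave dynamical survival of quark-gluon plasma
electric-charge fluctuations in (3+1)D relativistic hydrodynamics,''
arXiv:2612.23761.

\bibitem{alice} ALICE Collaboration, Phys.\ Lett.\ B {\bf 833}, 137338 (2022).

\bibitem{teicher} H.~Teicher, Ann.\ Math.\ Statist.\ {\bf 32}, 244 (1961).

\bibitem{helgason} S.~Helgason, {\em Geometric Analysis on Symmetric Spaces},
2nd ed.\ (American Mathematical Society, 2008), Ch.~III.

\bibitem{ns} T.~Nishiyama and I.~Sason, Entropy {\bf 22}, 563 (2020),
arXiv:2004.11197.

\end{thebibliography}

\end{document}
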